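\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[The realization problem for groups of divisibility]{The realization problem for groups of divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13A05, 13A18, 13G05, 06F20, 03E15, 03E35}
\keywords{group of divisibility, VFD, Schreier domain, Riesz group, finite character, complete analytic set}

\begin{abstract}
Let $D$ be an integral domain with quotient field $K$. It is an old problem to decide which ordered abelian groups occur as the group of divisibility $K^\times/D^\times$. We characterize the countable groups that occur for (i) finite character intersections of valuation rings containing an infinite field and (ii) valuation factorization domains. The second characterization consists of elementary conditions on the group. We then show that no characterization of that kind exists in general: (iii) there is an explicit Riesz group which is a group of divisibility if and only if the continuum hypothesis fails and (iv) the countable groups of divisibility form a complete analytic set, even if only completely integrally closed Schreier domains are admitted.
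\end{abstract}

\maketitle

\section*{0. Introduction}

Let $D$ be an integral domain with quotient field $K$. The {\em group of divisibility} of $D$ is $G(D)=K^\times/D^\times$, ordered so that the classes of the nonzero elements of $D$ form the positive cone. This group records all factorizations in $D$. Hence, to ask which factorization theories are possible in integral domains is to ask which ordered groups are {\em realizable}, i.e., isomorphic to some $G(D)$. Krull \cite{k32} realized the totally ordered groups and Jaffard \cite{j53} the lattice-ordered groups. Claborn \cite{c68} realized the finitely dense subgroups of a countable free abelian group by Dedekind domains. Directed groups that are not realizable were found by Jaffard \cite{j56}, Ohm \cite{o69} and Martinez \cite{ma73}; see \cite{mo73} for a survey. As far as we know, the characterization of the realizable groups has remained open, even for countable groups and even for Schreier domains.

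Our starting point is a class of domains introduced by Chang and Reinhart \cite{cr20}. A nonzero nonunit $a\in D$ is a {\em valuation element} if $aV\cap D=aD$ for some valuation overring $V$, and $D$ is a {\em valuation factorization domain} (VFD) if its nonzero nonunits are finite products of such elements. They proved that VFDs are Schreier domains and asked whether they are all weakly Matlis GCD-domains \cite[Question 4.13]{cr20}; the weakly Matlis property was obtained in \cite{cr24}. Zafrullah \cite{z20} studied the related classes of semirigid and semi packed domains, and showed that a semirigid Schreier domain need not be a GCD-domain. Behind these investigations lies the question of what the divisibility theory of a VFD can be. In this paper, we answer it for countable groups by means of a general realization theorem. We also show that such an answer is impossible for uncountable groups, and impossible for Schreier domains.

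\subsection{Definitions related to ordered groups}
An {\em ordered group} is a partially ordered abelian group $G$, written additively, with positive cone $G^+$. It is {\em directed} if $G=G^+-G^+$. Products and direct sums carry the componentwise order unless another order is specified. A {\em Riesz group} is a directed group in which $a_1,a_2\leq b_1,b_2$ implies $a_1,a_2\leq c\leq b_1,b_2$ for some $c$. For a directed group this is equivalent to the {\em decomposition property}: if $0\leq a\leq b+c$ with $b,c\geq 0$, then $a=b'+c'$ with $0\leq b'\leq b$ and $0\leq c'\leq c$ \cite{f65}. The domain $D$ is {\em Schreier} if it is integrally closed and $G(D)$ is a Riesz group. An element $r>0$ is {\em rigid} if $\{g\mid 0\leq g\leq r\}$ is totally ordered, and $G$ is {\em semirigid} if every $g>0$ is a finite sum of rigid elements.

A {\em semivaluation} on a field $K$ is a homomorphism $w:K^\times\rightarrow G$ such that $\{x\mid w(x)\geq g\}$ is an additive group for every $g\in G$, where $w(0)=\infty$. The canonical map $K^\times\rightarrow G(D)$ is a semivaluation. Conversely, if $G$ is directed and $w$ is surjective, then $D=\{x\mid w(x)\geq 0\}$ has quotient field $K$ and $G(D)\cong G$. Valuations are allowed to be trivial. If $v:K^\times\rightarrow\Gamma$ is a valuation and $\gamma\in\Gamma$, the {\em monomial extension} of $v$ with $v(X)=\gamma$ is the valuation on $K(X)$ given by $v(\sum a_jX^j)=\min_j(v(a_j)+j\gamma)$; likewise for several variables.

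We say that $G$ satisfies the {\em triangle condition} if for all $a,b\in G$ there is a $c\in G$ such that $\{a,b\}$, $\{a,c\}$ and $\{b,c\}$ have the same lower bounds. It is well known that this is necessary for realizability: take $c=a$ if $a=b$, and $c=w(x+y)$ if $a=w(x)\neq w(y)=b$. Finally, $\mathbb{N}$ is the set of positive integers and $\mathbb{N}_0=\mathbb{N}\cup\{0\}$.

\subsection{Results}
In Section 1, we prove a realization theorem for subgroups of products of totally ordered groups. It contains Jaffard's theorem and the group-theoretic part of Claborn's theorem. We deduce that a countable directed group is realized by a finite character intersection of valuation rings containing an infinite field if and only if it embeds in a direct sum of totally ordered groups with an approximation property (Theorem~\ref{finchar}). In Section 2, we show that a countable ordered group is the group of divisibility of a VFD if and only if it is a semirigid Riesz group satisfying the triangle condition (Theorem~\ref{vfd}).

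The last two sections concern the general problem. In Section 3, we give a semirigid Riesz group of cardinality $\aleph_2$ whose realizability is independent of ZFC, and we show that no infinitary logic $\mathcal{L}_{\infty\lambda}$ axiomatizes the realizable groups (Corollary~\ref{zfc}). In Section 4, we prove that the realizable countable groups form a complete analytic set, and that this already happens among Riesz groups (Theorem~\ref{analytic}). Thus no criterion formed by countable conjunctions, disjunctions and quantification over group elements can solve the realization problem, even for countable groups.

\section{Valuations with prescribed values}

Let $(\Gamma_i)_{i\in I}$ be a family of totally ordered groups. For $g\in\prod\Gamma_i$ let $\supp g=\{i\mid g_i\neq 0\}$, and for a subset $F$ let $\supp F=\bigcup_{g\in F}\supp g$. Infima are taken in $\prod\Gamma_i$.

\begin{definition}
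{\em Let $G$ be a subgroup of $\prod\Gamma_i$ and let $\kappa=\max\{|G|,\aleph_0\}$. We say that $G$ has the {\em approximation property} if for all $a,b\in G$ and every $F\subseteq G$ with $|F|<\kappa$, there is a $c\in G$ such that $c\geq a\wedge b$ and $c$ agrees with $a\wedge b$ on $\supp F$.}
\end{definition}

By induction, the same then holds for the infimum $\bigwedge A$ of any nonempty finite set $A\subseteq G$. The next proof combines monomial valuations, as used by Krull and Jaffard, with Claborn's idea of correcting the value of each new irreducible polynomial at coordinates that are still unused.

\begin{theorem}\label{real}
Let $G\subseteq\prod\Gamma_i$ have the approximation property, let $\kappa=\max\{|G|,\aleph_0\}$ and let $k$ be a field with $|k|\leq\kappa$. Then there are valuations $v_i:K^\times\rightarrow\Gamma_i$ on $K=k(X_\alpha\mid\alpha<\kappa)$, trivial on $k$, such that $v=(v_i)_{i\in I}$ maps $K^\times$ onto $G$. In particular, if $G$ is directed, then $G$ is realizable.
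\end{theorem}

\begin{proof}
Write $G=\{g_\alpha\mid\alpha<\kappa\}$. Let $\Sigma$ be the set of triples $\sigma=(\alpha,A,\beta)$, where $\alpha,\beta<\kappa$ and $A\subseteq G$ is finite and nonempty, and well-order $\Sigma$ in type $\kappa$. We choose $c_\sigma\in G$ recursively. Let $F$ consist of the $g_\gamma$ with $\gamma\leq\alpha$ and of the elements of $A'\cup\{c_{\sigma'}\}$ for all earlier triples $\sigma'=(\alpha',A',\beta')$. Then $|F|<\kappa$, so we can choose $c_\sigma$ such that $e_\sigma=c_\sigma-\bigwedge A$ is nonnegative and vanishes on $\supp F$. Consequently, the sets $\supp e_\sigma$ are pairwise disjoint, and $\supp e_{(\alpha,A,\beta)}$ is disjoint from $\supp g_\gamma$ for all $\gamma\leq\alpha$.

Set $K_\alpha=k(X_\gamma\mid\gamma<\alpha)$. We construct the $v_i$ on $K_\alpha$ by recursion on $\alpha\leq\kappa$ such that $v(K_\alpha^\times)\subseteq G$, $v(X_\gamma)=g_\gamma$ for $\gamma<\alpha$, and the following holds.
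\begin{itemize}
\item[$(\dagger)$] If $v_i$ is nontrivial on $K_\alpha$, then $i\in\supp g_\gamma$ or $i\in\supp e_{(\gamma,A,\beta)}$ for some $\gamma<\alpha$ and some $A,\beta$.
\end{itemize}
We start with the trivial valuations and take unions at limit ordinals.

Suppose that the $v_i$ are given on $K_\alpha$ and set $X=X_\alpha$. Let $u_i$ be the monomial extension of $v_i$ with $u_i(X)=(g_\alpha)_i$, and let $u=(u_i)$. For each monic irreducible $f=\sum a_jX^j\in K_\alpha[X]$ other than $X$, we have $u(f)=\bigwedge A_f$, where $A_f=\{v(a_j)+jg_\alpha\mid a_j\neq 0\}\subseteq G$. Since $|K_\alpha[X]|\leq\kappa$, we can assign to these polynomials pairwise distinct triples $\sigma(f)=(\alpha,A_f,\beta_f)$.

If $i\in\supp e_{\sigma(f)}$, then $u_i$ is trivial by $(\dagger)$ and the choice of the $e_\sigma$. In this case we extend $v_i$ to $K_\alpha(X)$ by $v_i=(e_{\sigma(f)})_i\cdot{\rm ord}_f$. For all other $i$ we set $v_i=u_i$. Then $v(X)=g_\alpha$ and
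\[
v(f)=u(f)+e_{\sigma(f)}=c_{\sigma(f)}\in G
\]
for each $f$ as above. Since $X$, these polynomials and $K_\alpha^\times$ generate $K_{\alpha+1}^\times$, we obtain $v(K_{\alpha+1}^\times)\subseteq G$. Condition $(\dagger)$ is preserved, and the recursion is complete. Finally, $v:K^\times\rightarrow G$ is a surjective semivaluation.
\end{proof}

Every lattice-ordered abelian group is a sublattice subgroup of a product of totally ordered groups, and then $c=a\wedge b$ verifies the approximation property. Thus Theorem~\ref{real} contains Jaffard's theorem.

A family of valuation rings of $K$ has {\em finite character} if each element of $K^\times$ is a unit in all but finitely many of them. For such families the approximation property is also necessary, provided that the residue rings are infinite.

\begin{theorem}\label{finchar}
The following statements are equivalent for a countable directed group $G$.
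\begin{enumerate}
\item $G\cong G(D)$, where $D$ is the intersection of a family of finite character of valuation overrings $(V_i,M_i)$, and each $D/(M_i\cap D)$ is infinite.
\item $G$ is isomorphic to an ordered subgroup of a direct sum $\bigoplus_{i\in I}\Gamma_i$ of totally ordered groups such that, for all $a,b\in G$ and all finite $J\subseteq I$, some $c\in G$ satisfies $c\geq a\wedge b$ and agrees with $a\wedge b$ on $J$.
\item For every countable field $k$, we have $G\cong G(D)$, where $D$ has quotient field $k(X_1,X_2,\dots)$ and is the intersection of a family of finite character of valuation overrings containing $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) The valuations $v_i$ of the $V_i$ embed $G(D)$ in the direct sum of their value groups. Let $a=v(x)$, let $b=v(y)$ and let $J$ be finite and nonempty. For $j\in J$ set $B_j=\{r\in D\mid v_j(x+ry)>\min\{a_j,b_j\}\}$. If $a_j<b_j$, then $B_j=\emptyset$. Otherwise $v_j(r-r')>0$ for all $r,r'\in B_j$, so $B_j$ lies in one coset of $M_j\cap D$. No group is a finite union of cosets of subgroups of infinite index \cite{n54}. Hence there is an $r\in D\setminus\bigcup_{j\in J}B_j$, and $c=v(x+ry)$ is as required.

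(2) $\Rightarrow$ (3) Finite subsets of $G$ have finite support, so Theorem~\ref{real} applies.

(3) $\Rightarrow$ (1) Take $k=\mathbb{Q}$.
\end{proof}

\section{Groups of divisibility of VFDs}

Let $G$ be an ordered group. We call a totally ordered convex subgroup of $G$ a {\em stem}. The strictly positive elements of a stem $T$ are rigid, and the convex subgroups of $T$ form a chain. If $H$ is one of them and $0<g\in T\setminus H$, then $g>H$, i.e., $g>h$ for all $h\in H$. For $r>0$ let $\langle r\rangle=\{g\mid -nr\leq g\leq nr\text{ for some }n\in\mathbb{N}\}$.

\begin{lemma}\label{stem}
Let $G$ be a Riesz group.
\begin{enumerate}
\item If $r$ is rigid, then $\langle r\rangle$ is a stem.
\item If $T,T_1,\dots,T_n$ are stems, then $T\cap(T_1+\cdots+T_n)=T\cap T_i$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Any two sums of elements between $0$ and $r$ are comparable: subtract the smaller of the two first summands from both sums and use induction on the total number of summands. By the decomposition property, the interval from $0$ to $2nr$ is therefore totally ordered, and so is its translate by $-nr$.

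(2) Let $0\leq g\in T$ and $g=\sum g_i$ with $g_i\in T_i$. Then $g\leq\sum|g_i|$, so $g=\sum h_i$ with $0\leq h_i\leq|g_i|$. We have $h_i\in T\cap T_i$, and these subgroups form a chain.
\end{proof}

Let $H$ be a nonzero stem of a Riesz group. On the set of rigid elements $r$ with $H\subsetneq\langle r\rangle$, the relation $\langle r\rangle\cap\langle s\rangle\neq H$ is an equivalence relation by Lemma~\ref{stem}(1). We call its classes the {\em branches} at $H$, and we say that $G$ has {\em no finite branching} if every nonzero stem with at least two branches has infinitely many. The next lemma is a form of the obstruction found by Martinez \cite{ma73}.

\begin{lemma}\label{branch}
A semirigid Riesz group satisfying the triangle condition has no finite branching.
\end{lemma}

\begin{proof}
Assume that $r_1,\dots,r_n$ represent all the branches at a stem $H\neq 0$, where $n\geq 2$. Set $a=r_1$ and $b=r_2+\cdots+r_n$. By the decomposition property, the lower bounds of $\{a,b\}$ in $G^+$ are exactly the elements of $H^+$. Choose $c$ as in the triangle condition. Then $c\geq h$ for all $h\in H$, so $c=c_1+\cdots+c_m$ with rigid $c_j$.

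Suppose that no $\langle c_j\rangle$ contains $H$ properly. Set $h_j=c_j$ if $c_j\in H$, and otherwise choose $h_j\in H^+\setminus\langle c_j\rangle$. Every $h\in H$ with $0\leq h\leq c_j$ satisfies $h\leq h_j$. By decomposition, $\sum h_j\in H$ is then an upper bound of $H$, which is impossible.

Hence some $c_j$ lies in the branch of some $r_i$. Choose $0<g\in(\langle c_j\rangle\cap\langle r_i\rangle)\setminus H$. Replacing $g$ by $\min\{g,c_j\}$ and then by $\min\{g,r_i\}$, we may assume that $g\leq c_j,r_i$. Now $g$ is a lower bound of $\{a,c\}$ or of $\{b,c\}$, but not of $\{a,b\}$, a contradiction.
\end{proof}

The main step is to find coordinates to which Theorem~\ref{finchar} applies. We use one coordinate for each member of a sequence of maximal stems, and the branches leaving that stem are given infinitesimal weights.

\begin{lemma}\label{embed}
A countable semirigid Riesz group $G$ with no finite branching satisfies condition \textnormal{(2)} of Theorem~\ref{finchar}.
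\end{lemma}

\begin{proof}
{\textsc{Step 1}}: {\em A forest of stems.} We may assume that $G\neq 0$. By Zorn's lemma and countability, there is a finite or infinite sequence $T_1,T_2,\dots$ of distinct maximal stems whose union contains all rigid elements. Then $G=\sum T_m$. Set $H_m=T_m\cap(T_1+\cdots+T_{m-1})$. If $H_m\neq 0$, then $H_m=T_m\cap T_l$ for some $l<m$ by Lemma~\ref{stem}(2), and we let $p(m)<m$ be the least $n$ with $H_m\subseteq T_n$. The minimality of $p(m)$ and the maximality of the stems give
\[
H_m\subsetneq T_m\quad\text{and}\quad H_{p(m)}\subsetneq H_m\subsetneq T_{p(m)}.
\]
Write $n\preceq m$ if $n$ is obtained from $m$ by applying $p$ finitely many times, possibly zero times.

Let $H=H_m\neq 0$. We claim that $H_l=H$ for infinitely many $l$. Since $T_m\cap T_{p(m)}=H$, there are two branches at $H$, and hence infinitely many. For a branch $B$ let $l(B)$ be the least $l$ such that $T_l$ meets $B$. Then $T_{l(B)}^+\setminus H\subseteq B$, so $B\mapsto l(B)$ is injective. If $l(B)>p(m)$, then $H\subseteq H_{l(B)}$. This inclusion is an equality, because otherwise an earlier stem would meet $B$. This proves the claim.

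\vspace{.2cm}
{\noindent}{\textsc{Step 2}}: {\em Weights.} Let $\Delta$ be the ordered field of Hahn series with real coefficients and rational exponents. By Hahn's embedding theorem \cite[Chapter IV]{f63}, every totally ordered group with countably many archimedean classes embeds in the additive group of $\Delta$. For a stem $H$ write $\overline{H}=H\otimes\mathbb{Q}$. Set
\[
\Gamma_n=\overline{T}_n\oplus\bigoplus_{H\in\{H_m\mid p(m)=n\}}\Delta_H,
\]
where each $\Delta_H$ is a copy of $\Delta$. We order $\Gamma_n$ totally by inserting $\Delta_H$ immediately above $\overline{H}$. That is, if $H$ is largest with $\delta_H\neq 0$, then $\tau+\sum\delta_{H'}$ has the sign of $\tau$ if $\tau\notin\overline{H}$, and the sign of $\delta_H$ otherwise; and $\overline{T}_n$ keeps its order. The group $\Gamma_n$ has countably many archimedean classes, and $\overline{H}_n$ is convex in $\Gamma_n$. Let $\pi_n:\Gamma_n\rightarrow\Gamma_n/\overline{H}_n$ be the quotient map.

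For each $m$ with $H=H_m\neq 0$ we shall choose an order embedding
\[
\iota_m:\Gamma_m\rightarrow\overline{H}\oplus\Delta_H\subseteq\Gamma_{p(m)}
\]
that is the identity on $\overline{H}$. Given $\tau\in T_m$ with $\tau>H$, $h\in\overline{H}$ and $0<\delta\in\Delta_H$, there is such a map with $\iota_m(\tau)=h+\delta$. Indeed, choose an order embedding $j:\Gamma_m/\overline{H}\rightarrow\Delta_H$ and multiply it by a positive scalar so that $j\pi_m(\tau)=\delta$. Choose a $\mathbb{Q}$-linear retraction $\rho:\Gamma_m\rightarrow\overline{H}$ with $\rho(\tau)=h$, and take $\rho+j\pi_m$.

For $n\preceq m$ let $\iota_{nm}:\Gamma_m\rightarrow\Gamma_n$ be the composite of the chosen maps, with $\iota_{nn}$ the identity. We arrange the following.
\begin{itemize}
\item[$(*)$] Let $H_m\neq 0$, let $(g_l)_{l\succeq m}$ be a finitely supported family with $g_l\in T_l$, and let $y=\sum\iota_{ml}(g_l)$. If $\pi_m(y)>0$, then for infinitely many $m'$ with $H_{m'}=H_m$ there is a $\tau\in T_{m'}^+$ with $\iota_{m'}(\tau)=\iota_m(y)$.
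\end{itemize}
There are countably many pairs $(m,(g_l))$. By Step 1, we can assign to them pairwise disjoint infinite sets of indices $m'$ such that $H_{m'}=H_m$, $m'>m$, and $m'>l$ whenever $g_l\neq 0$. Now choose the maps $\iota_{m'}$ in increasing order of $m'$. If $m'$ is assigned to a pair, then $\iota_m(y)$ is already defined. If moreover $\pi_m(y)>0$, then $\iota_m(y)>\overline{H}_m$, and we choose $\iota_{m'}$ so that it maps some $\tau>H_{m'}$ to $\iota_m(y)$. In all other cases the choice is arbitrary. This gives $(*)$.

\vspace{.2cm}
{\noindent}{\textsc{Step 3}}: {\em The embedding.} Define $x_n$ on $T_m$ to be $\pi_n\iota_{nm}$ if $n\preceq m$, and $0$ otherwise. The definitions on $T_m$ and $T_{p(m)}$ agree on $H_m$. By induction on $m$, they combine to a homomorphism $x_n:G\rightarrow\Gamma_n/\overline{H}_n$. Since $G^+$ is generated by the $T_m^+$, we obtain an order-preserving homomorphism $x=(x_n):G\rightarrow\bigoplus_n\Gamma_n/\overline{H}_n$.

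To see that $x$ is an order embedding, let $g\notin G^+$. Write $g=g_1+\cdots+g_s$, where each $g_i$ is a nonzero element of a stem and $s$ is minimal. No two of the $g_i$ lie in a common stem, and we may assume that $g_1<0$. Let $n$ be least with $g_1\in T_n$; then $g_1\notin H_n$. For $i>1$ let $m$ be least with $g_i\in T_m$. Then $m\neq n$, and $x_n(g_i)=0$ unless $n\preceq m$. In the latter case there is an $l\preceq m$ with $p(l)=n$, and $\iota_{nm}(g_i)\in\overline{H}_l\oplus\Delta_{H_l}$. Since $g_i\notin H_m$, we have $H_l\subseteq H_m\subseteq\langle|g_i|\rangle$, and thus $g_1\notin H_l$. Hence $\overline{H}_n$ and all these elements $\iota_{nm}(g_i)$ lie in a convex subgroup of $\Gamma_n$ that does not contain $g_1$. Therefore $x_n(g)<0$.

\vspace{.2cm}
{\noindent}{\textsc{Step 4}}: {\em Approximation.} After a translation, it suffices to treat a pair $g,0$ and a finite set $J$ of indices. Choose $N\geq\max J$ such that $g=\sum_{l\leq N}g_l$ with $g_l\in T_l$. For $n\leq N$ set $y_n=\sum_{n\preceq l\leq N}\iota_{nl}(g_l)$. Then
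\[
x_n(g)=\pi_n(y_n)\quad\text{and}\quad y_n=g_n+\sum_{m\leq N,\ p(m)=n}\iota_m(y_m).
\]
Let $\varepsilon_n=1$ if $x_n(g)<0$ and $\varepsilon_n=0$ if $x_n(g)>0$. If $x_n(g)=0$, let $\varepsilon_n=\varepsilon_{p(n)}$ when $H_n\neq 0$, and $\varepsilon_n=0$ when $H_n=0$. Let $M$ be the set of $m\leq N$ with $H_m\neq 0$ and $\varepsilon_m\neq\varepsilon_{p(m)}$. For $m\in M$ we have $(\varepsilon_{p(m)}-\varepsilon_m)\pi_m(y_m)>0$. By $(*)$, there are $m'>N$ with $p(m')=p(m)$ and $\tau_m\in T_{m'}^+$ such that $\iota_{m'}(\tau_m)=(\varepsilon_{p(m)}-\varepsilon_m)\iota_m(y_m)$. Set
\[
c=\sum_{l\leq N}\varepsilon_lg_l+\sum_{m\in M}\tau_m.
\]
For $n\leq N$ let $z_n\in\Gamma_n$ be the sum of the elements $\iota_{nl}(\varepsilon_lg_l)$ with $n\preceq l$ and the elements $\iota_{nm'}(\tau_m)$ with $n\preceq m'$. Then $x_n(c)=\pi_n(z_n)$ and
\[
z_n=\varepsilon_ng_n+\sum_{m\leq N,\ p(m)=n}\big(\iota_m(z_m)+(\varepsilon_n-\varepsilon_m)\iota_m(y_m)\big).
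\]
Descending induction gives $z_n=\varepsilon_ny_n$, so $x_n(c)=\min\{x_n(g),0\}$ for $n\leq N$. For $n>N$ we have $x_n(g)=0$ and $x_n(c)=\sum_{m\in M}x_n(\tau_m)\geq 0$. Thus $c$ is as required.
\end{proof}

\begin{theorem}\label{vfd}
The following statements are equivalent for a countable ordered group $G$.
\begin{enumerate}
\item $G$ is the group of divisibility of a VFD.
\item $G$ is a semirigid Riesz group satisfying the triangle condition.
\item $G$ is a semirigid Riesz group with no finite branching.
\item For every countable field $k$, we have $G\cong G(D)$ for a VFD $D$ with quotient field $k(X_1,X_2,\dots)$ that is the intersection of a family of finite character of valuation overrings containing $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) A VFD is Schreier, and the divisors of a valuation element are pairwise comparable \cite[Proposition 2.1 and Corollary 1.2(2)]{cr20}. The triangle condition holds in every realizable group.

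(2) $\Rightarrow$ (3) This is Lemma~\ref{branch}.

(3) $\Rightarrow$ (4) Lemma~\ref{embed} and Theorem~\ref{finchar} provide $D$, with a surjective semivaluation $w$ onto $G$. It remains to check that each $a\in D$ with $w(a)$ rigid is a valuation element.

Set $T=\langle w(a)\rangle$. For $0<r\in T$ let $Q_r$ be the radical of the principal ideal with value $r$. If $f,f'\in D$ and $r\leq nw(ff')$, then $r=r'+r''$ with $0\leq r'\leq nw(f)$ and $0\leq r''\leq nw(f')$. Since $r\leq 2\max\{r',r''\}$, one of $f,f'$ lies in $Q_r$. So the $Q_r$ form a chain of prime ideals. Every chain of prime ideals of a domain is contracted from a valuation overring \cite{ko98}; let $V$ be such an overring for this chain.

Let $b\in D\setminus aD$. Write $b=b'b''$ in $D$, where $w(b')\in T$ and $w(b'')$ is a possibly empty sum of rigid elements $s_i\notin T$. Let $H=T\cap\sum\langle s_i\rangle$. By Lemma~\ref{stem}(2), $w(b'')\geq h$ for all $h\in H$. The element $r=w(a)-w(b')\in T$ does not satisfy $r\leq w(b'')$, so $r>0$ and $r\notin H$. Hence $a/b'\in Q_r$, while $b''\notin Q_r$ by the decomposition property. A prime ideal of $V$ therefore contains $a/b'$ but not $b''$, which gives $b\notin aV$. Thus $aV\cap D=aD$.

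(4) $\Rightarrow$ (1) This is clear.
\end{proof}

Representatives of two different branches at a nonzero stem have no infimum. So the GCD-domains of \cite[Question 4.13]{cr20} belong to the case in which no branching occurs, and Theorem~\ref{vfd} describes all the other countable possibilities.

\section{Uncountable groups}

For an infinite cardinal $\lambda$, let $G_\lambda=\mathbb{Z}^{(\lambda)}\times\mathbb{Z}$, where $(a,n)\geq 0$ if $a>0$, or if $a=0$ and $n\geq 0$. Let $e_i$ $(i<\lambda)$ be the standard basis of $\mathbb{Z}^{(\lambda)}$. The elements $(e_i,n)$ and $(0,1)$ are rigid, so $G_\lambda$ is semirigid. It is a Riesz group: to interpolate, take the supremum of the first components of the two lower elements, and then adjust the second component. The following realization is a variant of the example $\mathbb{Z}_{(p)}+(X,Y)\mathbb{Q}[\![X,Y]\!]$ in \cite{z20}.

\begin{example}\label{ex}
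{\em Let $k=\mathbb{Q}(t_\alpha\mid\alpha<\lambda)$, and let $V$ be the ring of the monomial extension $v$ of the $2$-adic valuation with all $v(t_\alpha)=0$. Let $R=k[X,Y]_{(X,Y)}$ and $D_\lambda=V+(X,Y)R$. Then $G(D_\lambda)\cong G_\lambda$.}
\end{example}

\begin{proof}
The UFD $R$ has exactly $\lambda$ nonassociated primes $p_i$. Write $f\in k(X,Y)^\times$ as $u\prod p_i^{a_i}$ with $u\in R^\times$, and set $w(f)=((a_i),v(u(0,0)))$. Then $w$ is a surjective homomorphism, and $w(f)\geq 0$ if and only if $f\in D_\lambda$.
\end{proof}

For a cardinal $\kappa$ set $G_{\lambda,\kappa}=G_\lambda\oplus\mathbb{Z}^{(\kappa)}$. Both summands are realizable semirigid Riesz groups. Hence $G_{\lambda,\kappa}$ is a semirigid Riesz group satisfying the triangle condition. We next show that its realizability depends on $\kappa$, so that countability cannot be omitted from Theorem~\ref{vfd}. The idea that cardinality can obstruct a realization goes back to Claborn's work on Dedekind domains \cite{c68}, and the proof of (3) follows Mycielski's construction of independent perfect sets \cite{my64}.

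\begin{theorem}\label{card}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If $G_{\lambda,\kappa}$ is realizable, then $\kappa\leq 2^\lambda$.
\item $G_{\lambda,\lambda}$ is realizable.
\item $G_{\aleph_0,\kappa}$ is realizable if and only if $\kappa\leq 2^{\aleph_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Assume that $\kappa>2^\lambda$ and that a field $K$ has a semivaluation onto $G_{\lambda,\kappa}$. Then $|K|>2^\lambda$. Since $\mathbb{Z}^{(\kappa)}$ is directed, projection gives a surjective semivaluation $w:K^\times\rightarrow G_\lambda$. Color each pair $\{z,z'\}\subseteq K$ by $w(z-z')$. The Erd\H{o}s--Rado theorem $(2^\lambda)^+\rightarrow(\lambda^+)^2_\lambda$ \cite{er56} gives a set of $\lambda^+$ elements all of whose pairs have the same color. After translating and scaling it, we obtain a set $Z$ of cardinality $\lambda^+$ with $w(z)=w(z-z')=0$ for all distinct $z,z'\in Z$.

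Choose $x,y$ with $w(x)=(e_0,0)$ and $w(y)=(e_1,0)$. For $z\in Z$, the element $x+zy$ is nonzero and $w(x+zy)\geq(0,n)$ for all $n$. Hence there is an $i<\lambda$ with $w(x+zy)\geq(e_i,-N)$ for all large $N$. Two distinct elements $z,z'\in Z$ have the same $i$. Then $(e_1,0)=w((z-z')y)\geq(e_i,-N)$ for large $N$, so $i=1$. But now $w(x)=w((x+zy)-zy)\geq(e_1,-N)$ for large $N$, a contradiction.

(2) In Example~\ref{ex} we have $w(t_\alpha)=0$. So $(w,({\rm ord}_{t_\alpha})_{\alpha<\lambda})$ is a semivaluation from $k(X,Y)^\times$ onto $G_{\lambda,\lambda}$.

(3) By (1), we may assume that $\kappa\leq 2^{\aleph_0}$. Let $w:K^\times\rightarrow G_{\aleph_0}$ be as in Example~\ref{ex}, so that $K$ is countable. Set $B_g=\{x\mid w(x)\geq g\}$ and call the cosets of these groups {\em balls}. Since $e=(0,1)$ is the least strictly positive element, $w$ vanishes on $1+B_e$.

Let $0\neq f\in K[X_1,\dots,X_r]$ and let $C_1,\dots,C_r$ be balls. We can shrink these balls so that $w\circ f$ is constant and finite on their product. Indeed, balls are infinite, so $f(z)\neq 0$ for some $z\in\prod C_i$. Write $f(z+y)=f(z)(1+\sum_{\nu\neq 0}c_\nu y^\nu)$ and use the balls $z_i+B_g$, where $g\geq 0$ is so large that $z_i+B_g\subseteq C_i$ and $g+w(c_\nu)\geq e$ for all $i,\nu$.

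Enumerate the nonzero polynomials over $K$ as $f_j\in K[X_1,\dots,X_{r_j}]$, $j\in\mathbb{N}$. By shrinking finitely many times at each level, we obtain balls $C_s$ for all finite binary sequences $s$ with the following properties: $C_\emptyset=1+B_e$; $C_{s'}\subseteq C_s$ if $s'$ extends $s$; and $w\circ f_j$ is constant and finite on $C_{s_1}\times\cdots\times C_{s_{r_j}}$ whenever the $s_i$ are distinct and have the same length $n\geq j$. Choose $z_s\in C_s$.

Let $S$ be a set of $\kappa$ infinite binary sequences and let $K'=K(X_\eta\mid\eta\in S)$. For $0\neq F\in K'$, the element $F_n\in K$ obtained by substituting $z_{\eta|n}$ for each $X_\eta$ is defined and nonzero for large $n$, and $w(F_n)$ is eventually constant. Let $w'(F)$ be its eventual value. Then $w'$ is a semivaluation extending $w$, and $w'(X_\eta)=0$. Therefore $(w',({\rm ord}_{X_\eta})_{\eta\in S})$ is a semivaluation onto $G_{\aleph_0,\kappa}$.
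\end{proof}

Recall that $\mathcal{L}_{\infty\lambda}$ is the logic that allows arbitrary conjunctions and disjunctions, and quantification over fewer than $\lambda$ variables at a time.

\begin{corollary}\label{zfc}
\begin{enumerate}
\item The group $G_{\aleph_0,\aleph_2}$ is realizable if and only if the continuum hypothesis fails. Hence its realizability is independent of ZFC, if ZFC is consistent.
\item There is no cardinal $\lambda$ for which the realizable groups are the models of a class of $\mathcal{L}_{\infty\lambda}$-sentences in the language of ordered groups.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) This follows from Theorem~\ref{card}(3).

(2) We may assume that $\lambda$ is infinite and regular. Let $\kappa>2^\lambda$. Consider the partial isomorphisms from $G_{\lambda,\lambda}$ to $G_{\lambda,\kappa}$ given by the identity of $G_\lambda$ and a bijection between sets of fewer than $\lambda$ basis elements of the second summands. Each of them extends to another one whose domain, or range, contains any prescribed set of fewer than $\lambda$ elements. By the back-and-forth criterion \cite{d75}, the two groups satisfy the same $\mathcal{L}_{\infty\lambda}$-sentences. By Theorem~\ref{card}, only the first is realizable.
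\end{proof}

\section{Schreier domains}

The ordered groups with underlying set $\mathbb{N}$ form a standard Borel space $\mathcal{O}$. A subset of a standard Borel space is {\em analytic} if it is the projection of a Borel set. It is {\em complete analytic} if, moreover, every analytic set is its preimage under some Borel map; such a set is not Borel. A {\em tree} is a nonempty set of finite sequences of positive integers that is closed under initial segments. It is {\em ill-founded} if it has an infinite branch. The set of ill-founded trees is complete analytic \cite[Section 27]{k95}.

We shall attach to each tree a Riesz group that is realizable exactly when the tree is ill-founded. Our first lemma turns a problem about families of valuations into a problem about Riesz groups.

\begin{lemma}\label{germ}
Let $A$ be a countable abelian group and let $Y$ be a nonempty countable set of homomorphisms $A\rightarrow\mathbb{Z}$ such that each nonzero $\alpha\in A$ satisfies $u(\alpha)<0$ for some $u\in Y$. Then there is a countably infinite Riesz group $G(A,Y)$ with the following properties.
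\begin{enumerate}
\item Suppose that there are a field $L$ and a surjective homomorphism $\varphi:L^\times\rightarrow A$ such that $u\varphi$ is a valuation for all $u\in Y$. Then $G(A,Y)$ is the group of divisibility of a completely integrally closed Schreier domain.
\item Suppose that $G(A,Y)$ is realizable. Then there are a field $K$, a subgroup $U\subseteq K^\times$ containing $-1$ and a surjective homomorphism $\varphi:U\rightarrow A$ with $\varphi(-1)=0$ such that, for all $x,y\in U$,
\begin{enumerate}
\item $x+y\in U$ if $\varphi(x)\neq\varphi(y)$, and
\item $u\varphi(x+y)\geq\min\{u\varphi(x),u\varphi(y)\}$ for all $u\in Y$ if $x+y\in U$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta_n$ be the logarithm of the $n$th prime number. The $\theta_n$ are a basis of a dense subgroup $\Theta$ of $\mathbb{R}$. List $Y$ as $u_1,u_2,\dots$, with each member repeated infinitely often. Since $A$ is countable, we can choose $0<\epsilon_j\in\Theta$ such that $\epsilon_ju_j(\alpha)\rightarrow 0$ for all $\alpha\in A$. Let $G=G(A,Y)$ be the ordered subgroup of $\Theta^{\mathbb{N}}$ consisting of all $g$ for which there is a pair $(\theta,\alpha)\in\Theta\times A$ with
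\[
g_j=\theta+\epsilon_ju_j(\alpha)\quad\text{for almost all }j.
\]
This pair is unique, and we call it the {\em germ} of $g$. Note that $\theta=\lim g_j$. The group $G$ is countable, contains the constant sequences and is closed under changing finitely many entries within $\Theta$. Its elements are bounded, so it is directed.

Let $g,g'\leq h,h'$ in $G$. It suffices to interpolate at almost all coordinates. If the limits of $g,g'$ are both smaller than those of $h,h'$, then a constant sequence does this. Otherwise we may assume that $g$ and $h$ have the same limit. Then $h-g$ has a germ $(0,\alpha)$ with $u(\alpha)\geq 0$ for all $u\in Y$. Hence $\alpha=0$, so $g_j=h_j$ for almost all $j$, and $g$ interpolates at those coordinates. Thus $G$ is a Riesz group.

(1) List the pairs $(j,\gamma)$ with $j\in\mathbb{N}$ and $0<\gamma\in\Theta$ as $(j_n,\gamma_n)$, $n\in\mathbb{N}$. On $K=L(X_1,X_2,\dots)$ let $v_j$ be the monomial extension of $\epsilon_ju_j\varphi$ with $v_j(X_n)=\theta_n$ for $j\neq j_n$ and $v_{j_n}(X_n)=-\gamma_n$. Set $v=(v_j)$. For $\ell\in L^\times$, the sequence $v(\ell X^\nu)$ lies in $G$ and has germ $(\sum\nu_n\theta_n,\varphi(\ell))$. The values of the different terms of a nonzero polynomial $f$ have different limits, so $v(f)$ agrees with one of them at almost all coordinates. Hence $v(K^\times)\subseteq G$.

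Laurent monomials give all germs. Moreover, $v(1+X_n)$ has the entry $-\gamma_n$ at $j_n$ and is zero elsewhere, and these sequences generate the elements with germ zero. So $v(K^\times)=G$. The domain $\{x\mid v(x)\geq 0\}$ is an intersection of valuation rings of rank at most one, hence completely integrally closed, and it is Schreier because $G$ is a Riesz group.

(2) Let $w=(w_j):K^\times\rightarrow G$ be a surjective semivaluation. Any $g,h\in G$ have a common lower bound in $G$ whose $j$th entry is $\min\{g_j,h_j\}$. Therefore each $w_j$ is a valuation. Let $U$ be the group of all $x$ for which $w(x)$ has limit zero, and let $(0,\varphi(x))$ be the germ of $w(x)$. Then $\varphi$ is surjective and (b) holds. If $\varphi(x)\neq\varphi(y)$, then $w_j(x)\neq w_j(y)$ for infinitely many $j$. For these $j$ we have $w_j(x+y)=\min\{w_j(x),w_j(y)\}$. So $x+y\neq 0$ and $w(x+y)$ has limit zero, which proves (a).
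\end{proof}

Let $\mathcal{T}$ be a tree. For $n\in\mathbb{N}_0$ let $N_n$ be the set of sequences $(s_0,\dots,s_n)$ of positive integers such that $n=0$ or $(s_1,\dots,s_{n-1})\in\mathcal{T}$. We call these sequences {\em nodes}. The {\em children} of $s\in N_n$ are its extensions in $N_{n+1}$. A node has either infinitely many children or none. The tree $\mathcal{T}$ is ill-founded if and only if there is an infinite sequence of nodes, each a child of the preceding one. In that case every $N_n$ contains infinitely many nodes with children, since $s_0$ is arbitrary.

Let $P$ consist of the nodes and of further symbols $a$, $b_n$ and $d_n$ $(n\in\mathbb{N}_0)$. Let $\mathcal{Q}$ be the set of the following subsets of $P$, which we call {\em blocks}:
\[
C_n=\{a,b_n\}\cup N_n,\qquad F_n=\{b_n,b_{n+1},d_n\},\qquad U_s=\{s,d_n\}\cup\{\text{children of }s\},
\]
where $n\in\mathbb{N}_0$ and $s\in N_n$. Let $\Lambda$ be the group of functions $\mathcal{Q}\rightarrow\mathbb{Z}$ generated by the characteristic functions of the singletons, of the set $\{C_n\mid n\in\mathbb{N}_0\}$ and of the sets $\{U_s\mid s\in N_n\}$. It is countable and closed under pointwise minima. A {\em type} is a pair $(d,\mu)$, where either $d\geq 2$ is an integer and $\mu\in\Lambda$, or $d=1$ and $\mu$ is the characteristic function of a finite, possibly empty, set of blocks of the form $U_s$.

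Let $\Xi$ be the set of triples $(d,\mu,i)$ with $(d,\mu)$ a type and $i\in\mathbb{N}$, and let $\Pi$ be the disjoint union of $P$ and $\Xi$. For $\pi=(d,\mu,i)$ set $\deg\pi=d$ and $\mu_\pi=\mu$. For $\pi\in P$ set $\deg\pi=1$, and let $\mu_\pi$ be the characteristic function of $\{Q\in\mathcal{Q}\mid\pi\in Q\}$. On the free abelian group $\mathbb{Z}^{(\Pi)}$ we have the homomorphism $\deg$, the coordinate functions $o_\pi$, and the homomorphisms $m_Q$ given by $m_Q(\pi)=\mu_\pi(Q)$. Let $A$ be the kernel of $\deg$, and let $Y$ consist of the restrictions of all $o_\pi$ and $m_Q$ to $A$. A nonzero element of $A$ has a negative coordinate, so we can define
\[
G_{\mathcal{T}}=G(A,Y).
\]

\begin{lemma}\label{necessary}
If $G_{\mathcal{T}}$ is realizable, then $\mathcal{T}$ is ill-founded.
\end{lemma}

\begin{proof}
Let $U$ and $\varphi$ be as in Lemma~\ref{germ}(2). We say that $x\in U$ {\em represents} $\pi\in\Pi$ if $\varphi(x)=\pi-a$. Let $x,y$ represent distinct elements $\pi,\pi'\in P$, and let $z=x\pm y$. Then $z\in U$, and $\varphi(z)+a$ has degree one and nonnegative coordinates. Hence $z$ represents some $\pi''\in\Pi$ of degree one. If $\pi''=\pi$, then applying $o_\pi$ to $y=\pm(z-x)$ gives $o_\pi(\pi')\geq 1$, which is false. So $\pi''\neq\pi$, and likewise $\pi''\neq\pi'$. If $\pi$ and $\pi'$ lie in a block $Q$, then applying $m_Q$ gives $\mu_{\pi''}(Q)\geq 1$. When $Q$ is $C_n$ or $F_n$, this forces $\pi''\in Q$, by the definition of the types of degree one. When $Q=U_s$, it forces $\pi''\in Q$ provided that $\pi''\in P$.

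Choose $x$ representing $a$ and $y_n$ representing $b_n$. The block $F_n$ shows that $y_n-y_{n+1}$ represents $d_n$. The block $C_n$ shows that $x-y_n$ represents a node $s(n)\in N_n$. Since
\[
x-y_{n+1}=(x-y_n)+(y_n-y_{n+1})
\]
and $s(n),d_n\in U_{s(n)}$, we obtain $s(n+1)\in U_{s(n)}$. Thus $s(n+1)$ is a child of $s(n)$ for every $n$.
\end{proof}

For the converse, we first use an infinite branch to turn the blocks into linear subspaces.

\begin{lemma}\label{linear}
Let $\mathcal{T}$ be ill-founded. Then $P$ can be identified with a set of nonzero vectors in a countable $\mathbb{F}_2$-vector space $E$ having subspaces $W_Q$ $(Q\in\mathcal{Q})$ with the following properties.
\begin{enumerate}
\item $W_Q\cap P=Q$ for every $Q$, and $W_Q=Q\cup\{0\}$ if $Q$ is $C_n$ or $F_n$.
\item Each vector other than $0$, $a$ and the $d_n$ lies in only finitely many $W_Q$.
\end{enumerate}
\end{lemma}

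\begin{proof}
Choose $\beta_n\in N_n$ such that $\beta_{n+1}$ is a child of $\beta_n$. Let $E$ have a nonzero vector $a$ and subspaces $E_n\ni a$ of countably infinite dimension with $E/\mathbb{F}_2a=\bigoplus_nE_n/\mathbb{F}_2a$. Choose $b_n\in E_n\setminus\mathbb{F}_2a$ and set $d_n=b_n+b_{n+1}$.

The set $E_n\setminus\{0,a,b_n\}$ can be partitioned into infinitely many sets of the form $Z\setminus\{0\}$, with $Z$ an infinite subspace. To see this, build finite subspaces in stages. Alternately start a new subspace with the first uncovered vector, and enlarge an old one by a vector outside the span of $a$, $b_n$ and all vectors used so far; return to each subspace infinitely often. We can therefore identify $N_n$ with $E_n\setminus\{0,a,b_n\}$ in such a way that $\beta_n=a+b_n$ and, for each $s\in N_n$, the children of $s$ together with $0$ form a subspace $Z_s\subseteq E_{n+1}$. Set
\[
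W_{C_n}=E_n,\qquad W_{F_n}=\mathbb{F}_2b_n+\mathbb{F}_2b_{n+1},\qquad W_{U_s}=\mathbb{F}_2s+\mathbb{F}_2d_n+Z_s\quad(s\in N_n).
\]

(1) Only the inclusion $W_{U_s}\cap P\subseteq U_s$ needs proof. Let $v=\varepsilon s+\delta d_n+z\in P$, where $\varepsilon,\delta\in\mathbb{F}_2$ and $z\in Z_s$. Then $v=v'+v''$ with $v'=\varepsilon s+\delta b_n\in E_n$ and $v''=\delta b_{n+1}+z\in E_{n+1}$.

If $v'\in\mathbb{F}_2a$, then either $\varepsilon=\delta=0$, or $\varepsilon=\delta=1$ and $s=\beta_n$. In the latter case $s+d_n=\beta_{n+1}\in Z_s$. So $v\in Z_s$ in both cases. If $v''\in\mathbb{F}_2a$, then either $\delta=0$ and $z=0$, or $\delta=1$ and $z=\beta_{n+1}$. In the latter case $s=\beta_n=d_n+z$. So $v=s$ in both cases. If neither $v'$ nor $v''$ lies in $\mathbb{F}_2a$, then $v$ lies in no $E_m$, and hence $v=d_n$.

(2) Such a vector $v$ lies in $E_n+E_{n+1}$ for only finitely many $n$. Fix $n$, and let $v=\varepsilon s+\delta d_n+z$ with $s\in N_n$ and $z\in Z_s$. If $\varepsilon=1$, then $v$ determines $s$ modulo $\mathbb{F}_2a+\mathbb{F}_2b_n$. If $\varepsilon=0$, then $v$ or $v+d_n$ is a child of $s$. So there are only finitely many possibilities for $s$.
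\end{proof}

\begin{lemma}\label{sufficient}
If $\mathcal{T}$ is ill-founded, then $G_{\mathcal{T}}$ is the group of divisibility of a completely integrally closed Schreier domain.
\end{lemma}

\begin{proof}
Let $E$ and the $W_Q$ be as in Lemma~\ref{linear}, and let $R={\rm Sym}(E)[X_\xi\mid\xi\in\Xi]$. This is a countable polynomial ring over $\mathbb{F}_2$. We grade it by giving $E$ degree one and $X_\xi$ degree $\deg\xi$. On ${\rm Sym}(E)$ let $\nu_Q$ be the order valuation of the ideal generated by $W_Q$, and extend it monomially by $\nu_Q(X_\xi)=\mu_\xi(Q)$. For $0\neq f\in R$ define $\mu_f(Q)=\nu_Q(f)$. For $f\in P$ this agrees with the earlier definition, by Lemma~\ref{linear}(1).

We claim that $\mu_f\in\Lambda$. First let $f\in{\rm Sym}(E')$ for a finite subspace $E'\subseteq E$. A basis of $E$ containing bases of both $E'$ and $W_Q$ shows that $\nu_Q(f)$ depends only on $f$ and $W_Q\cap E'$. By Lemma~\ref{linear}, apart from finitely many $Q$, this intersection is $\mathbb{F}_2a\cap E'$ for $Q=C_n$, it is $0$ for $Q=F_n$, and it is $\mathbb{F}_2d_n\cap E'$ for $Q=U_s$ with $s\in N_n$. Since $E'$ contains only finitely many $d_n$, we get $\mu_f\in\Lambda$. For general $f$, the function $\mu_f$ is a minimum of finitely many members of $\Lambda$. This proves the claim.

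Next let $f\notin P$ be nonzero and homogeneous of degree one. Then $(1,\mu_f)$ is a type. For $f\in E$ this follows from Lemma~\ref{linear}. Otherwise $\mu_f$ is a minimum of characteristic functions, one of which is $\mu_\xi$ for some $\xi\in\Xi$ of degree one.

Thus $(\deg f,\mu_f)$ is a type for every homogeneous irreducible $f\in R\setminus P$. Each type occurs for countably infinitely many such $f$, because of the variables $X_\xi$. Consequently, there is a bijection from the set of homogeneous irreducible elements of $R$ onto $\Pi$ that preserves $\deg$ and $\mu$. Let $L$ be the field of quotients of homogeneous elements of equal degree. Factorization into irreducibles gives an isomorphism $\varphi:L^\times\rightarrow A$. Each $o_\pi\varphi$ is the order at an irreducible element, and $m_Q\varphi$ is the restriction of $\nu_Q$. Now apply Lemma~\ref{germ}(1).
\end{proof}

\begin{theorem}\label{analytic}
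There is a Borel map $\mathcal{T}\mapsto G_{\mathcal{T}}$ from the space of trees to the Riesz groups in $\mathcal{O}$ such that the following statements are equivalent.
\begin{enumerate}
\item $\mathcal{T}$ is ill-founded.
\item $G_{\mathcal{T}}$ is the group of divisibility of a completely integrally closed Schreier domain.
\item $G_{\mathcal{T}}$ is the group of divisibility of an integral domain.
\end{enumerate}
The set of realizable groups in $\mathcal{O}$ is complete analytic. The same holds for the groups realizable by integrally closed domains, by Schreier domains, or by completely integrally closed Schreier domains.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2) is Lemma~\ref{sufficient}, (2) $\Rightarrow$ (3) is clear, and (3) $\Rightarrow$ (1) is Lemma~\ref{necessary}.

The elements of $P$, $\mathcal{Q}$, $\Lambda$, $\Pi$, $A$ and $Y$ have finite codes. Validity and equality of codes, and the values of the members of $Y$, are Borel functions of $\mathcal{T}$. Use the resulting enumerations in Lemma~\ref{germ}, and let $\epsilon_j$ be the first positive element in a fixed enumeration of $\Theta$ with $\epsilon_j|u_j(\alpha)|<1/j$ for the first $j$ elements $\alpha$ of $A$. An element of $G_{\mathcal{T}}$ is coded by its germ and a finitely supported correction, and its positivity is a countable conjunction of Borel conditions. Enumerating these codes gives a Borel map into $\mathcal{O}$.

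It remains to see that the four sets are analytic. Suppose that $w:K^\times\rightarrow G$ realizes a countable group. Its restriction to a countable subfield containing a preimage of each element of $G$ also realizes $G$. This replaces the domain by its intersection with that subfield, which preserves each of the listed properties. Hence each set is the projection of the Borel set of pairs consisting of a directed group in $\mathcal{O}$ and a countable field with a semivaluation of the required kind onto that group.
\end{proof}

By Theorem~\ref{vfd}, the countable groups of divisibility of VFDs form a Borel set. So the realization problem has an elementwise solution for VFDs and has none for the larger class of Schreier domains. Theorem~\ref{analytic} does not exclude criteria that quantify over additional structure, such as the embedding in Theorem~\ref{finchar}(2). Our results also leave the following case undecided.

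\begin{question}
{\em Do the countable groups of divisibility of Pr\"ufer domains form a Borel set?}
\end{question}

\end{document}
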